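\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}^N}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hU}{\widehat U}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Global Incompressible Limit of the Compressible Nematic Liquid Crystal Flow
with Unbounded Acoustic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible flow of nematic liquid crystals at Mach number $\lambda^{-1}$ on an
arbitrary flat torus of dimension $N=2,3$. The initial data are ill-prepared, and the size $A$
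of their acoustic part may grow like a small multiple of $\lambda^{1/(N+5)}$. We prove that the
strong solution exists on every time interval, finite or infinite, on which the incompressible
solution has finite strong norm. On the whole interval, the solenoidal velocity and the director
converge with error $O(A^{N+4}\lambda^{-1})$. In dimension two this gives global solutions for
large data whose director lies in an open hemisphere. For bounded $A$ the rate is optimal, and
the conclusion fails when $A$ is of order $\lambda^{1/2}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules have a locally preferred
orientation. In the continuum theory of Ericksen \cite{Ericksen} and Leslie \cite{Leslie} this
orientation is a unit vector field, the director, which is carried by the flow and acts back on
it through an elastic stress. We consider the compressible version of the simplified model of Lin
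\cite{Lin}:
\begin{equation}\label{comp}
\begin{cases}
\rho^\lambda_t+\nabla\cdot(\rho^\lambda u^\lambda)=0,\\
\rho^\lambda(u^\lambda_t+u^\lambda\cdot\nabla u^\lambda)+\lambda^2\nabla P(\rho^\lambda)
 =\mathcal Lu^\lambda-\nu\,\Delta n^\lambda\cdot\nabla n^\lambda,\\
n^\lambda_t+u^\lambda\cdot\nabla n^\lambda=\theta(\Delta n^\lambda+|\nabla n^\lambda|^2n^\lambda).
\end{cases}
\end{equation}
Here $x$ belongs to the quotient $\T$ of $\mathbb R^N$, $N=2,3$, by an arbitrary lattice. The
density is $\rho^\lambda>0$, the velocity is $u^\lambda\in\mathbb R^N$, the director is
$n^\lambda\in S^2$, and
\[
\mathcal Lu=\mu\Delta u+(\kappa+\mu)\nabla(\nabla\cdot u),\qquad
\Delta n\cdot\nabla n=\nabla\cdot\Big(\nabla n\odot\nabla n-\tfrac12|\nabla n|^2I_N\Big),
\]
with $(\nabla n\odot\nabla n)_{ij}=\partial_in\cdot\partial_jn$. We assume $\mu,\nu,\theta>0$ and
$2\mu+N\kappa\ge0$, so that $\kappa+\mu\ge0$. The pressure $P$ is smooth on $(0,\infty)$ with
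$P'>0$. After rescaling $\lambda$ we have $P'(1)=1$, and $\lambda^{-1}$ is the Mach number. The
formal limit of \eqref{comp} as $\lambda\to\infty$ is
\begin{equation}\label{inc}
\begin{cases}
\nabla\cdot\bar u=0,\\
\bar u_t+\bar u\cdot\nabla\bar u+\nabla\bar p
 =\mu\Delta\bar u-\nu\nabla\cdot(\nabla\bar n\odot\nabla\bar n),\\
\bar n_t+\bar u\cdot\nabla\bar n=\theta(\Delta\bar n+|\nabla\bar n|^2\bar n).
\end{cases}
\end{equation}
The acoustic part of a solution of \eqref{comp} consists of $\lambda(\rho^\lambda-1)$ and the
gradient part of $u^\lambda$. Data are called well-prepared if their acoustic part is
$O(\lambda^{-1})$. The usual ill-prepared data have an acoustic part of order one.

For \eqref{inc} in dimension two, Lin et al.\ \cite{LLW} constructed global weak solutions with
finitely many singular times, and Lei et al.\ \cite{LLZ} proved global regularity in the plane
when the director stays strictly inside a hemisphere. For \eqref{comp} with fixed $\lambda$, local
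strong solutions were obtained by Huang et al.\ \cite{HWW}, and two-dimensional global weak
solutions by Jiang et al.\ \cite{JJW}. More regular global solutions with large data are known
when the bulk viscosity is large \cite{LMX,ZC} or depends suitably on the density \cite{LW}.

The limit from \eqref{comp} to \eqref{inc} on the torus was justified by Ding, Huang, Wen and Zi
\cite{DHWZ}, whose work is our starting point. For well-prepared data they obtained a life span
independent of $\lambda$, a life span tending to infinity if the data are also small, and the rate
$\lambda^{-1/2}$ for $(u^\lambda,n^\lambda)$ in $L^2\times H^2$. Ding et al.\ \cite{DHL} then
proved global existence in dimension two for nearly incompressible data. Qi and Xu \cite{QX}
obtained sharp rates for well-prepared data on finite intervals where the limit is smooth.
Well-prepared data were also treated in bounded domains \cite{GZN} and for a hyperbolic model
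\cite{GJLLT}. Bie et al.\ \cite{BCWY} allowed small ill-prepared data in critical spaces on
$\mathbb R^N$, where acoustic waves disperse. For weak solutions of the penalized model, see
\cite{HL,WY}.

More is known for the Navier--Stokes equations, that is, for constant $n^\lambda$. On the torus
there is no dispersion, and one filters out the oscillations as in \cite{LM,Schochet}. Masmoudi
\cite{Masmoudi} showed that the resonant interactions between acoustic waves are one-dimensional.
Danchin \cite{Danchin} proved that, for large ill-prepared data and small Mach number, the
compressible flow lives as long as the incompressible one; see also Gallagher \cite{Gallagher}.
Large data of critical regularity were treated by Fujii \cite{Fujii} in the whole space. For the
torus we refer to the recent paper of Li and Li \cite{LiLi} on a two-fluid model and to the
references there. In these results the acoustic part is bounded independently of the Mach number.
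Oscillating parts which blow up in the limit have been allowed for geophysical systems in the whole
space, by means of Strichartz estimates; see Charve \cite{Charve}.

In this paper we justify the limit for \eqref{comp} on the torus, uniformly in time, for large
data whose acoustic part may grow like a power of $\lambda$. In particular the initial energy may
tend to infinity. To our knowledge, the global result is new for liquid crystals already for large
bounded acoustic waves, and the case of unbounded waves is new even for the periodic
Navier--Stokes equations.

The main task is to obtain bounds which are polynomial in the acoustic amplitude $A$. We do not
compare the solution with a filtered limit system. Instead we split the cubic term in the $H^3$
energy identity according to the distance of the lowest of three interacting frequencies from the
line spanned by another one. If this distance is at most one, the interaction obeys a
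one-dimensional estimate, and viscosity absorbs it above frequencies of order $A^2$. Otherwise the
phase has an explicit lower bound, and a cubic correction of the energy removes the interaction. No
arithmetic condition on the torus is needed.

This splitting is a quantitative form of Masmoudi's observation. Counting resonant or nearly
resonant triads is a known method for rotating fluids \cite{BMN,CS}, and cubic energy corrections
come from the theory of normal forms \cite{HITW,Shatah}. To estimate the error we integrate the
interaction between fast and slow variables by parts in time. Cheng \cite{Cheng} used this idea to
obtain a first order rate, locally in time, for the Euler equations with bounded ill-prepared data.

The results are stated in Section 2. Section 3 contains the uniform estimates. In Section 4 we
estimate the error and prove the main theorem. Global existence is deduced in Section 5. Section 6
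deals with the rate for the full velocity and with optimality.

\section{Notations and Statements of Main Results}

We give $\T$ total measure one and write $\int\varphi$ for the integral over $\T$. Let $\Gamma$ be
the lattice of frequencies, so that $\varphi=\sum_{k\in\Gamma}\widehat\varphi_ke^{ik\cdot x}$. The
norm and inner product of $L^2$ are $\|\cdot\|$ and $\jb{\cdot,\cdot}$, the norm of $L^\infty$ is
$\|\cdot\|_\infty$, and
\[
\|\varphi\|_s^2=\sum_k\jb{k}^{2s}|\widehat\varphi_k|^2,\qquad \jb{k}=(1+|k|^2)^{1/2}.
\]
The operator $\Delta^{-1}$ is defined to vanish on constants. Set
$\QQ=\nabla\Delta^{-1}\nabla\cdot$ and $\PP=I-\QQ$. All constants may depend on
$\T,P,\mu,\kappa,\nu,\theta$.

A strong solution of \eqref{comp} on $[0,T)$ is a solution with $\rho^\lambda>0$, $|n^\lambda|=1$
and
\[
V^\lambda:=\big(\lambda(\rho^\lambda-1),u^\lambda,\nabla n^\lambda\big)\in C([0,T);H^3),\qquad
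(u^\lambda,\nabla n^\lambda)\in L^2_{\rm loc}([0,T);H^4).
\]
A strong solution of \eqref{inc} is a solution with $|\bar n|=1$ and
$(\bar u,\nabla\bar n)\in C([0,T);H^1)\cap L^2_{\rm loc}([0,T);H^2)$. Initial values carry the
subscript $0$.

\begin{Theorem}\label{th1}
For every $M\ge1$ there are $\delta_0,C>0$ with the following property. Let $0<T\le\infty$, and let
$(\bar u,\bar n)$ be a strong solution of \eqref{inc} on $[0,T)$ with
\begin{equation}\label{H}
\sup_{t<T}\big(\|\bar u\|_1^2+\|\bar n\|_2^2\big)
+\int_0^T\big(\|\nabla\bar u\|_1^2+\|\nabla\bar n\|_2^2\big)\le M^2 .
\end{equation}
Suppose that $1\le A\le(\delta_0\lambda)^{1/(N+5)}$, and that the data of \eqref{comp} satisfy
$|n_0^\lambda|=1$ and
\begin{equation}\label{data}
\|V_0^\lambda\|\le A,\qquad \|\nabla^3V_0^\lambda\|\le A^7,\qquad
d_0:=\|\PP u_0^\lambda-\bar u_0\|_1+\|n_0^\lambda-\bar n_0\|_2\le\delta_0 .
\end{equation}
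Then \eqref{comp} has a unique strong solution on $[0,T)$, and it obeys the following bounds.

Uniform stability: $\frac12\le\rho^\lambda\le2$, and
\begin{equation}\label{unif}
\sup_{t<T}\big(\|V^\lambda\|+A^{-N}\|V^\lambda\|_\infty+A^{-6}\|\nabla^3V^\lambda\|\big)
+\Big(\int_0^T\|\nabla V^\lambda\|^2\Big)^{1/2}\le CA .
\end{equation}

Convergence:
\begin{multline}\label{rate}
\sup_{t<T}\big(\|\PP u^\lambda-\bar u\|_1^2+\|n^\lambda-\bar n\|_2^2\big)
+\int_0^T\big(\|\nabla(\PP u^\lambda-\bar u)\|_1^2+\|\nabla(n^\lambda-\bar n)\|_2^2\big)\\
\le C\big(d_0+A^{N+4}\lambda^{-1}\big)^2 .
\end{multline}
\end{Theorem}

\begin{Remark}
Condition \eqref{H} holds, with some $M$, for every finite $T$ smaller than the life span of
$(\bar u,\bar n)$. In the whole admissible range of $A$ we have
$A^{N+4}\lambda^{-1}\le C\lambda^{-1/(N+5)}$. For example, if
$\bar u_0,\nabla\bar n_0,\phi_1,\nabla\phi_2\in H^3$ and $0\le\alpha<1/(N+5)$, then the data
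\[
\rho_0^\lambda=1+\lambda^{\alpha-1}\phi_1,\qquad
u_0^\lambda=\bar u_0+\lambda^\alpha\nabla\phi_2,\qquad n_0^\lambda=\bar n_0
\]
are admissible for large $\lambda$, and the error is $O(\lambda^{(N+4)\alpha-1})$. The hypotheses
of \cite{DHWZ} correspond to $\alpha=-1$.
\end{Remark}

\begin{Remark}
The gradient part of the velocity tends to zero weakly. Indeed, the continuity equation gives
$\QQ u^\lambda=-\partial_t\nabla\Delta^{-1}\rho^\lambda-\QQ((\rho^\lambda-1)u^\lambda)$, and so
\eqref{unif} yields $\|\int_0^t\QQ u^\lambda\|_1\le C(1+\sqrt t)A^{N+2}\lambda^{-1}$.
\end{Remark}

The next theorem gives conditions on the data alone under which one can take $T=\infty$.

\begin{Theorem}\label{th2}
Let $\bar u_0\in H^1$, $\nabla\cdot\bar u_0=0$ and $\bar n_0\in H^2(\T,S^2)$. Assume one of the
following:
\begin{enumerate}
\item[(i)] $N=2$, and $\bar n_0$ takes its values in an open hemisphere;
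\item[(ii)] $N=2,3$, and
$(\|\bar u_0\|+\|\nabla\bar n_0\|)(\|\nabla\bar u_0\|+\|\nabla^2\bar n_0\|)\le\ep_0$, where
$\ep_0>0$ is a sufficiently small constant.
\end{enumerate}
Then \eqref{inc} has a global strong solution which satisfies \eqref{H} with $T=\infty$ and some
$M$. Consequently, for $A$, $\lambda$ and data as in Theorem \ref{th1}, the strong solution of
\eqref{comp} is global, and \eqref{unif} and \eqref{rate} hold on $[0,\infty)$.
\end{Theorem}

\begin{Remark}
For $T=\infty$ the integral in \eqref{H} cannot be omitted. If $k\in\Gamma\setminus\{0\}$, then
$\bar u=0$, $\bar n=(\cos k\cdot x,\sin k\cdot x,0)$ is a steady solution of \eqref{inc}. The
well-prepared solution $(1,k/\lambda,\bar n(x-kt/\lambda))$ of \eqref{comp} has director $-\bar n$
at time $\pi\lambda/|k|^2$.
\end{Remark}

\begin{Theorem}\label{th3}
{\rm(a)} In the setting of Theorem \ref{th1} there is a constant $C_A$, depending on $A$ and $M$
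but not on $\lambda$ or $T$, such that
\begin{equation}\label{ac}
\sup_{t<T}\big(\lambda^2\|\rho^\lambda-1\|^2+\|\QQ u^\lambda\|^2\big)
+\int_0^T\|\nabla\QQ u^\lambda\|^2
\le C_A\big(\lambda^2\|\rho_0^\lambda-1\|^2+\|\QQ u_0^\lambda\|^2+\lambda^{-2}\big).
\end{equation}

{\rm(b)} Let $k\in\Gamma\setminus\{0\}$ and $0<a<\lambda$. Let $n_0^\lambda$ be constant, and
\[
\rho_0^\lambda=1+\frac a\lambda\cos(k\cdot x),\qquad u_0^\lambda=a\cos(k\cdot x)\frac k{|k|},
\]
so that $d_0=0$ for the solution $(\bar u,\bar n)=(0,n_0^\lambda)$. If the strong solution of
\eqref{comp} is global, then $\sup_{t>0}\|\PP u^\lambda-\bar u\|\ge a^2/(2\lambda)$.
\end{Theorem}

\begin{Remark}
For well-prepared data with $A$ fixed and $d_0=O(\lambda^{-1})$, \eqref{rate} and \eqref{ac} give
$\|u^\lambda-\bar u\|+\|n^\lambda-\bar n\|_2\le C\lambda^{-1}$ on all of $[0,T)$, in place of the
rate $\lambda^{-1/2}$ of \cite{DHWZ}. Part (b) with $a$ fixed shows that the power $\lambda^{-1}$
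in \eqref{rate} is optimal. With $a$ a multiple of $\lambda^{1/2}$, it shows that global existence
with uniform convergence fails for amplitudes of that order. We do not know the largest admissible
exponent, which lies between $1/(N+5)$ and $1/2$. We also do not treat data of critical regularity.
\end{Remark}

\section{Local Existence and Uniform Estimates}

From now on we write $\ep=\lambda^{-1}$, omit the superscript $\lambda$, and put $v=\PP u$ and
$w=\QQ u$. We begin with two standard facts. The first is the local theory of symmetric
hyperbolic--parabolic systems \cite{Kawashima}, applied with hyperbolic unknown $\rho$ and
parabolic unknowns $(u,n,\nabla n)$. See \cite[Section 3]{DHWZ} for the iteration on the torus and
for the propagation of $|n|=1$.

\begin{Lemma}\label{local}
Fix $\lambda>0$. If $(\rho_0,u_0,\nabla n_0)\in H^3$, $\min\rho_0>0$ and $|n_0|=1$, then
\eqref{comp} has a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
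$\|V\|_3+\|1/\rho\|_\infty$ is unbounded on $[0,T^*)$.
\end{Lemma}

The second consists of the Moser inequalities (see \cite{KM}). In the homogeneous form below they
follow from the Leibniz and chain rules and the inequality
$\|\nabla^i\varphi\|_{L^{2j/i}}\le C\|\varphi\|_\infty^{1-i/j}\|\nabla^j\varphi\|^{i/j}$.

\begin{Lemma}\label{moser}
For $j\ge1$,
\begin{align*}
\|\nabla^j(\varphi\psi)\|&\le
 C(\|\varphi\|_\infty\|\nabla^j\psi\|+\|\psi\|_\infty\|\nabla^j\varphi\|),\\
\|\nabla^j(\varphi\psi)-\varphi\nabla^j\psi\|&\le
 C(\|\nabla\varphi\|_\infty\|\nabla^{j-1}\psi\|+\|\psi\|_\infty\|\nabla^j\varphi\|).
\end{align*}
Let $\Phi$ be smooth on a fixed compact interval containing $0$ and the range of $\varphi$, with
$\Phi(0)=0$. Then $\|\nabla^j\Phi(\varphi)\|\le C\|\nabla^j\varphi\|$ for $j\ge0$. If also
$\Phi'(0)=0$, then $\|\nabla^j\Phi(\varphi)\|\le C\|\varphi\|_\infty\|\nabla^j\varphi\|$.
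\end{Lemma}

For a frequency scale $R\ge1$ we introduce the norms
\[
[\varphi]_j^2=\sum_k\jb{k/R}^{2j}|\widehat\varphi_k|^2
\sim\|\varphi\|^2+R^{-2j}\|\nabla^j\varphi\|^2 .
\]
With constants independent of $R$, they satisfy
\begin{equation}\label{alg}
\begin{gathered}
{}[\nabla\varphi]_j\le R[\varphi]_{j+1},\qquad
\|\varphi\|_\infty\le\sum_k|\widehat\varphi_k|\le CR^{N/2}[\varphi]_2,\\
{}[\varphi\psi]_j\le CR^{N/2}[\varphi]_2[\psi]_j\quad(j=0,1,2).
\end{gathered}
\end{equation}
The second bound is the Cauchy--Schwarz inequality. Together with Lemma \ref{moser} it gives the
product bound for $j=0,2$, and $j=1$ follows by interpolation.

The geometry of acoustic interactions enters only through the next lemma. Let
\[
\Sigma=\{(k,l,m)\in\Gamma^3:\ k+l+m=0,\ 0<|k|\le|l|\le|m|\},\qquad
d(k,l)={\rm dist}(k,\mathbb Rl).
\]
Note that $|m|\le2|l|$ on $\Sigma$.

\begin{Lemma}\label{triad}
{\rm(i)} On $\Sigma$, for every choice of signs,
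$\big|\pm|k|\pm|l|\pm|m|\big|\ge d(k,l)^2/(4|k|)$.

{\rm(ii)} For $R\ge1$ and nonnegative sequences $a,x,y$ on $\Gamma$,
\[
\sum_\Sigma\jb{d(k,l)}^{-2}a_kx_ly_m
\le CR^{1/2}\|\jb{k/R}a_k\|_{\ell^2}\|x\|_{\ell^2}\|y\|_{\ell^2}.
\]
\end{Lemma}

\begin{proof}
(i) The smallest of these absolute values is $|k|+|l|-|m|$. If $\phi$ is the angle between $k$ and
$l$, then
\[
|k|+|l|-|m|=\frac{2|k||l|(1-\cos\phi)}{|k|+|l|+|m|}\ge\frac{|k|\sin^2\phi}4=\frac{d(k,l)^2}{4|k|}.
\]

(ii) Fix $l\ne0$. The function $\zeta\mapsto\jb{d(\zeta,l)}^{-4}\jb{\zeta/R}^{-2}$ varies by a
bounded factor on each cell of $\Gamma$, uniformly in $l$ and $R$. Taking the first coordinate axis
along $l$, we get
\[
\sum_k\jb{d(k,l)}^{-4}\jb{k/R}^{-2}
\le C\int_{\mathbb R^{N-1}}\jb{\zeta'}^{-4}{\rm d}\zeta'\int_{\mathbb R}\jb{\zeta_1/R}^{-2}{\rm d}\zeta_1
\le CR .
\]
Hence $\sum_k\jb{d(k,l)}^{-2}a_k\le CR^{1/2}\|\jb{k/R}a_k\|_{\ell^2}$. On $\Sigma$ we have
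$|k\wedge m|=|k\wedge l|$, and so $d(k,m)\le d(k,l)$. Thus the same bound holds for the sum over
the triples with a fixed $m$. Schur's test in $(l,m)$ finishes the proof.
\end{proof}

Next we symmetrize the system. Put
\[
q=\lambda\int_1^\rho\frac{\sqrt{P'(s)}}s\,{\rm d}s,\qquad U=(q,u),\qquad
LU=(\nabla\cdot u,\nabla q).
\]
Near $\rho=1$ the density is a smooth function of $\ep q$, so that
\[
\lambda\big(\sqrt{P'(\rho)}-1\big)=\gamma q+b,\qquad b=\lambda\Phi_1(\ep q),\qquad
r:=\rho^{-1}-1=\Phi_2(\ep q).
\]
Here $\gamma$ is a constant, and $\Phi_1,\Phi_2$ are smooth with
$\Phi_1(0)=\Phi_1'(0)=\Phi_2(0)=0$. With $f=\Delta n\cdot\nabla n$ and $h=\mathcal Lu-\nu f$, the
first two equations of \eqref{comp} become
\begin{equation}\label{sym}
U_t+\lambda LU=F=(F_q,F_u):=-u\cdot\nabla U-(\gamma q+b)LU+(0,h+rh).
\end{equation}

Let $K=\lambda^{1/2}$, and let $\omega$ be the Fourier multiplier with symbol
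$\omega(k)=\min(|k|,K)$. Define
\[
X^2=[U]_3^2+[\nabla n]_3^2,\qquad
Y^2=[\omega q]_3^2+[\nabla u]_3^2+[\nabla^2n]_3^2,\qquad
g^2=\|\nabla v\|_1^2+\|\nabla n\|_2^2 .
\]
The essential point of the following estimate is that $C_2$ does not depend on $B$.

\begin{Proposition}\label{prop}
Given $M_1\ge1$, there are $C_1,C_2\ge1$ and $\eta_0\in(0,1]$ with the following property. Let
\[
B\ge1,\qquad R=C_1B^2,\qquad \eta:=\ep B^2R^{(N+3)/2}\le\eta_0 .
\]
If a strong solution of \eqref{comp} satisfies
\begin{equation}\label{boot}
X\le B\quad\text{and}\quad\|n\|_2\le M_1\quad\text{on }[0,t_*],\qquad\int_0^{t_*}g^2\le M_1^2,
\end{equation}
then $\frac12\le\rho\le2$ and $X(t)^2+\int_0^tY^2\le C_2(X(0)^2+1)$ for $t\in[0,t_*]$.
\end{Proposition}

\begin{proof}
In this proof $C$ may depend on $M_1$, but not on $\lambda,B,R,t_*$. By \eqref{alg},
$\ep\|q\|_\infty\le C\ep BR^{N/2}\le C\eta$. Hence $\frac12\le\rho\le2$ if $\eta_0$ is small. Since
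$\ep R^2\le\eta\le1$, we have $R\le K$, and so $|k|\jb{k/R}^{-1}\le\omega(k)$. Therefore
\begin{equation}\label{basic}
[\nabla U]_2\le[\omega U]_3\le Y,\qquad\|\nabla^3U\|\le R^2Y,\qquad
\|\nabla U\|_\infty\le\sum_k|k||\hU_k|\le CR^{N/2+1}X .
\end{equation}
Lemma \ref{moser} gives $[\gamma q+b]_2\le CB$ and $[r]_2\le C\ep B$. We apply \eqref{alg} to each
product in \eqref{sym}, and use $[\mathcal Lu]_1\le CR^2B$ and $[\mathcal Lu]_2\le CRY$. Since
$N\ge2$, this yields
\begin{equation}\label{F}
[F]_1\le CB^2R^{N/2+1},\qquad[h]_2+[F]_2\le CBR^{N/2}Y,\qquad[rh]_2\le C\ep B^2R^NY .
\end{equation}

\textbf{Step One: The energy and the highest derivatives.}

Let $\Pi''(\rho)=P'(\rho)/\rho$ and $\Pi(1)=\Pi'(1)=0$. Testing the momentum equation with $u$ and
the director equation with $-\nu(\Delta n+|\nabla n|^2n)$ gives the basic energy law
\begin{equation}\label{E0}
E_0'+\mu\|\nabla u\|^2\le0,\qquad
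E_0=\int\Big(\frac12\rho|u|^2+\lambda^2\Pi(\rho)+\frac\nu2|\nabla n|^2\Big).
\end{equation}
Let $E_1=\frac12R^{-6}(\|\nabla^3U\|^2+\|\nabla^4n\|^2)$. Then $E_0+E_1\sim X^2$. As $L$ is
skew-adjoint,
\begin{equation}\label{E1}
E_1'+R^{-6}\big(\mu\|\nabla^4u\|^2+\theta\|\nabla^5n\|^2\big)\le\mathcal T+\sum_{j=1}^5I_j,
\end{equation}
where
\begin{align*}
\mathcal T&=-R^{-6}\jb{\nabla^3(u\cdot\nabla U+\gamma qLU),\nabla^3U},&
I_1&=-R^{-6}\jb{\nabla^3(bLU),\nabla^3U},\\
I_2&=R^{-6}\jb{\nabla^3(rh),\nabla^3u},&
I_3&=-\nu R^{-6}\jb{\nabla^3f,\nabla^3u},\\
I_4&=-R^{-6}\jb{\nabla^4(u\cdot\nabla n),\nabla^4n},&
I_5&=\theta R^{-6}\jb{\nabla^4(|\nabla n|^2n),\nabla^4n}.
\end{align*}
As usual, the terms containing $\nabla^4q$ are understood after integration by parts, and
\eqref{E1} is justified by Friedrichs mollifiers.

We use integration by parts, Lemma \ref{moser}, \eqref{basic}, \eqref{F}, the bound
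$\|\nabla n\|_\infty\le Cg$ and the inequality $N-1\le(N+3)/2$. We find
\begin{align*}
|I_1|&\le CR^{-6}\ep\|q\|_\infty\|\nabla U\|_\infty\|\nabla^3U\|^2
 \le C\ep B^2R^{N-1}Y^2\le C\eta Y^2,\\
|I_2|&\le R^{-6}\|\nabla^2(rh)\|\|\nabla^4u\|\le R^{-1}[rh]_2Y\le C\eta Y^2,\\
|I_3|&\le CR^{-6}\|\nabla n\|_\infty\|\nabla^4n\|\|\nabla^4u\|\le CgXY,\\
|I_4|&\le CR^{-6}\big(\|\nabla u\|_\infty\|\nabla^4n\|^2
 +\|\nabla n\|_\infty\|\nabla^4u\|\|\nabla^4n\|\big)\le CgXY,\\
|I_5|&\le CR^{-6}\|\nabla n\|_\infty\big(\|\nabla^4n\|+\|\nabla n\|_\infty\|\nabla^3n\|\big)
 \|\nabla^5n\|\le CgXY .
\end{align*}
In $I_4$ we used $\|\nabla u\|_\infty\le CR^{5/2}X$ and
$\|\nabla^4n\|^2\le\|\nabla^3n\|\|\nabla^5n\|\le gR^3Y$. In $I_5$ we used
$\|\nabla n\|_\infty\|\nabla^3n\|\le C\|\nabla^3n\|^2\le CM_1\|\nabla^4n\|$.

\textbf{Step Two: Dissipation of the density.}

We use a truncated form of the cross term of Matsumura and Nishida \cite{MN}. Let $\Lambda$ be the
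multiplier with symbol $\jb{k/R}^3\min(1,K/|k|)$, and put $E_2=\ep\jb{\Lambda u,\Lambda\nabla q}$.
Then $\|\Lambda\nabla q\|=[\omega q]_3$ and $|E_2|\le\ep KX^2\le\eta^{1/2}X^2$. By \eqref{sym},
\[
E_2'+[\omega q]_3^2=\|\Lambda\nabla\cdot u\|^2+\ep\jb{\Lambda F_u,\Lambda\nabla q}
-\ep\jb{\Lambda\nabla\cdot u,\Lambda F_q}.
\]
Since $R\le K$, we have
$\ep\|\Lambda F\|\le2\ep KR^{-1}[F]_2\le C\ep^{1/2}BR^{N/2-1}Y\le C\eta^{1/2}Y$. Thus
\begin{equation}\label{E2}
E_2'+[\omega q]_3^2\le[\nabla u]_3^2+C\eta^{1/2}Y^2 .
\end{equation}

\textbf{Step Three: Splitting of the cubic term.}

The operator $u\cdot\nabla+\gamma qL$ has symbol $i\mathsf S(U,\zeta)$, where
\[
\mathsf S(U,\zeta)=\begin{pmatrix}u\cdot\zeta&\gamma q\,\zeta^T\\
\gamma q\,\zeta&(u\cdot\zeta)I_N\end{pmatrix}
\]
is a symmetric matrix, bilinear in $(U,\zeta)$. Symmetrizing in $l$ and $m$, we obtain
\[
\mathcal T=-\frac i{2R^6}\sum_{k+l+m=0}\mathsf S\big(\hU_k,\,|m|^6l+|l|^6m\big)\hU_l\cdot\hU_m,
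\]
where the dot product is bilinear. We have
\[
\big||m|^6l+|l|^6m\big|\le7\min(|k|,|l|,|m|)\max(|k|,|l|,|m|)^6 .
\]
This is clear if the minimum is $|l|$ or $|m|$. If it is $|k|$, write the vector as
$(|m|^6-|l|^6)l-|l|^6k$. After ordering the three frequencies by length, we therefore have
\begin{equation}\label{tri}
\mathcal T=R^{-6}\sum_\Sigma\mathfrak b_{klm}(\hU_k,\hU_l,\hU_m),\qquad
\|\mathfrak b_{klm}\|\le C|k||l|^3|m|^3,
\end{equation}
with trilinear forms $\mathfrak b_{klm}$ on $\mathbb C^{N+1}$ which do not depend on time.

For $k\ne0$ write $\hU_k=\hU_k^0+\hU_k^++\hU_k^-$. Here $\hU_k^0=(0,\widehat v_k)$, and $\hU_k^\pm$
is the orthogonal projection of $\hU_k$ on the vector $(1,\pm k/|k|)$. By \eqref{sym},
\begin{equation}\label{mode}
\partial_t\hU_k^\pm\pm i\lambda|k|\hU_k^\pm=\widehat F_k^\pm .
\end{equation}
We split $\mathcal T=\mathcal T_1+\mathcal T_2+\mathcal T_3+\mathcal T_4$ as follows. The sum
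$\mathcal T_1$ contains the triples with $|l|>K$. For the remaining triples we expand the three
arguments. The terms with at least one superscript $0$ form $\mathcal T_2$. The purely acoustic
terms form $\mathcal T_3$ if $d(k,l)\le1$, and $\mathcal T_4$ if $d(k,l)>1$.

Put $x_l=\jb{l/R}^3|\hU_l|$ and $y_l=\omega(l)x_l$, so that $\|x\|_{\ell^2}\le X$ and
$\|y\|_{\ell^2}\le Y$. In $\mathcal T_1$ we have $x_lx_m=\ep y_ly_m$. Young's inequality for
convolutions and \eqref{basic} give
\[
|\mathcal T_1|\le C\ep BR^{N/2+1}Y^2\le C\eta Y^2 .
\]
In the other three sums $|l|\le K$ and $|m|\le2K$. Hence
\begin{equation}\label{xy}
|j|x_j\le2y_j,\qquad R^{-3}|j|^3|\hU_j|\le\min(x_j,2R^{-1}y_j)\qquad\text{for }j\in\{l,m\}.
\end{equation}
Distinguishing the position of the superscript $0$, we find
\begin{align*}
|\mathcal T_2|&\le C\sum_\Sigma\Big(|\widehat v_k|y_lx_m
+R^{-3}|k||\hU_k|\big(|l|^2|\widehat v_l|y_m+y_l|m|^2|\widehat v_m|\big)\Big)\\
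&\le CgXY+CR^{N/2-2}XgY\le CgXY,
\end{align*}
because $\sum_{k\ne0}|\widehat v_k|\le C\|\nabla^2v\|\le Cg$. For the nearly collinear triples,
\eqref{xy} and Lemma \ref{triad}(ii) give
\[
|\mathcal T_3|\le CR^{-2}\sum_\Sigma\jb{d(k,l)}^{-2}|k||\hU_k|y_ly_m
\le CR^{-3/2}[\nabla U]_1Y^2\le CBR^{-1/2}Y^2 .
\]

\textbf{Step Four: The cubic correction.}

For signs $\sigma_1,\sigma_2,\sigma_3$ let $\Omega=\sigma_1|k|+\sigma_2|l|+\sigma_3|m|$. Denote by
$\sum'$ the finite sum over all signs and over the triples occurring in $\mathcal T_4$. For these
triples $|\Omega|^{-1}\le8|k|\jb{d(k,l)}^{-2}$ by Lemma \ref{triad}(i). Define
\[
E_3={\rm Re}\ \frac\ep{R^6}{\sum}'\frac1{i\Omega}\,
\mathfrak b_{klm}(\hU_k^{\sigma_1},\hU_l^{\sigma_2},\hU_m^{\sigma_3}).
\]
By \eqref{tri} and Lemma \ref{triad}(ii),
\[
|E_3|\le C\ep R^{1/2}[\nabla^2U]_1X^2\le C\ep BR^{5/2}X^2\le C\eta X^2 .
\]
By \eqref{mode}, $E_3'=-{\rm Re}\,\mathcal T_4+\mathcal R$, where
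\[
|\mathcal R|\le\frac{C\ep}{R^6}{\sum}'\frac{|k|^2|l|^3|m|^3}{\jb{d(k,l)}^2}
\Big(|\widehat F_k||\hU_l||\hU_m|+|\hU_k||\widehat F_l||\hU_m|+|\hU_k||\hU_l||\widehat F_m|\Big).
\]
In the first term we use $|k|^2\le|l||m|$. In the other two we use $|l|\sim|m|$ to move one
derivative from $F$ to the other high frequency. With $\phi_l=\jb{l/R}^2|\widehat F_l|$, we get
from \eqref{xy}, Lemma \ref{triad}(ii) and \eqref{F} that
\begin{align*}
|\mathcal R|&\le C\ep\sum_\Sigma\jb{d(k,l)}^{-2}
\Big(|\widehat F_k|y_ly_m+R^{-1}|k|^2|\hU_k|(\phi_ly_m+y_l\phi_m)\Big)\\
&\le C\ep R^{1/2}\big([F]_1Y^2+R^{-1}[\nabla^2U]_1[F]_2Y\big)
\le C\ep B^2R^{(N+3)/2}Y^2=C\eta Y^2 .
\end{align*}

\textbf{Step Five: Conclusion.}

Choose $\delta\in(0,1]$, depending only on $\mu$ and $\theta$, such that
\[
2\delta\big([\nabla u]_3^2+[\nabla^2n]_3^2\big)
\le\mu\|\nabla u\|^2+R^{-6}\big(\mu\|\nabla^4u\|^2+\theta\|\nabla^5n\|^2\big)+g^2 .
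\]
Let $E=E_0+E_1+\delta E_2+E_3$. If $\eta_0$ is small, then $E\sim X^2$. Adding \eqref{E0},
\eqref{E1}, $\delta$ times \eqref{E2} and the identity for $E_3'$, we obtain
\[
E'+\delta Y^2\le C\big(\eta^{1/2}+BR^{-1/2}\big)Y^2+CgXY+g^2 .
\]
Now $BR^{-1/2}=C_1^{-1/2}$. We fix $C_1$ large and $\eta_0$ small, and conclude that
$E'+\frac\delta2Y^2\le Cg^2(E+1)$. The proposition follows from Gronwall's inequality and
\eqref{boot}.
\end{proof}

\section{Error estimates and proof of Theorem \ref{th1}}

The mean $\int\bar u$ is conserved and has modulus at most $M$. We apply the same Galilean
transformation to both systems, so that $\int\bar u=0$. This preserves \eqref{H}, $d_0$ and the
left sides of \eqref{rate} and \eqref{ac}. It replaces $A$ by at most $(1+M)A$, which only changes
$\delta_0$ and $C$.

\textbf{Step One: The continuity hypothesis.}

Let $Z=(v,n)$ and $\bar Z=(\bar u,\bar n)$, and set $\|Z\|_{(j)}^2=\|v\|_j^2+\|n\|_{j+1}^2$. Then
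$g=\|\nabla Z\|_{(1)}$. Put $\bar g=\|\nabla\bar Z\|_{(1)}$ and
\[
\mathcal E(t)=\sup_{[0,t]}\|Z-\bar Z\|_{(1)}^2+\int_0^t\|\nabla(Z-\bar Z)\|_{(1)}^2 .
\]
By \eqref{data} and \eqref{alg} with $R=A^2$, we have
$\|\rho_0-1\|_\infty\le C\ep A^{N+1}\le\frac12$ for small $\delta_0$. Thus Lemma \ref{local}
applies. By Lemma \ref{moser} there is $C_3$ such that $X(0)\le C_3A$ for every $R\ge A^2$. Take
$C_1,C_2,\eta_0$ from Proposition \ref{prop} with $M_1=M+1$, and set
\[
B=2\big(C_2(C_3^2+1)\big)^{1/2}A,\qquad R=C_1B^2 .
\]
From now on $C$ depends on $M$, but not on $A,\lambda,T$. We have $B\sim A$, $R\sim A^2$ and
$\eta\le C\ep A^{N+5}\le C\delta_0$. We take $\delta_0\le\frac12$ so small that $\eta\le\eta_0$.

Suppose that $t_*<\min(T,T^*)$ and
\begin{equation}\label{cont}
X\le B\quad\text{on }[0,t_*],\qquad\mathcal E(t_*)\le1 .
\end{equation}
Then $\|Z\|_{(1)}\le M_1$ and \eqref{boot} holds. By Proposition \ref{prop},
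\begin{equation}\label{half}
X(t)^2+\int_0^tY^2\le B^2/4\qquad(0\le t\le t_*).
\end{equation}
We are going to prove that
\begin{equation}\label{goal}
\mathcal E(t_*)\le C(d_0+\chi)^2,\qquad\chi:=\ep A^{N+4}.
\end{equation}
All time norms below are taken on $[0,t_*]$. We record that
\begin{equation}\label{sizes}
\|U\|_j\le CA^{1+2j}\ \ (j\le3),\quad\|\nabla U\|_j\le CA^{2j}Y\ \ (j\le2),\quad
\|Y\|_{L^2_t}\le CA,\quad\|g+\bar g\|_{L^2_t}\le C .
\end{equation}
Also $\|Z\|_{(3)}\le CA^7$ and $\|\nabla Z\|_{(3)}\le CA^6Y$. Interpolation with the norm
$\|\cdot\|_{(1)}$ gives
\begin{equation}\label{Z2}
\sup_t\|Z\|_{(2)}^2+\int_0^{t_*}\|\nabla Z\|_{(2)}^2\le CA^7\le CA^8 .
\end{equation}

\textbf{Step Two: The equation of the slow variables.}

The terms $\rho^{-1}\nabla P(\rho)$, $w\cdot\nabla w$ and
$v\cdot\nabla w+\sum_jw_j\nabla v_j=\nabla(v\cdot w)$ are gradients. We divide the momentum
equation by $\rho$ and apply $\PP$. This gives
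\begin{equation}\label{slow}
Z_t=\mathcal DZ+\mathcal N(Z)-\mathcal B(w,Z)+G,\qquad\bar Z_t=\mathcal D\bar Z+\mathcal N(\bar Z),
\end{equation}
where $\mathcal DZ=(\mu\Delta v,\theta\Delta n)$, $G=(\PP(rh),0)$ and
\begin{align*}
\mathcal N(Z)&=\big(-\PP(v\cdot\nabla v+\nu\Delta n\cdot\nabla n),\
 -v\cdot\nabla n+\theta|\nabla n|^2n\big),\\
\mathcal B(\zeta,Z)&=\Big(\PP\Big(\zeta\cdot\nabla v-\sum_j\zeta_j\nabla v_j\Big),\
 \zeta\cdot\nabla n\Big).
\end{align*}
Let $|\varphi|_*=\|\varphi\|_1^{1/2}\|\varphi\|_2^{1/2}$. Since $N\le3$, the Agmon and Sobolev
inequalities give
\begin{equation}\label{agmon}
\|\varphi\|_\infty+\|\nabla\varphi\|_{L^3}\le C|\varphi|_*,\qquad
\|\varphi\psi\|_j\le C|\varphi|_*\|\psi\|_j\quad(j=0,1).
\end{equation}
With the Leibniz rule and $\|\varphi\psi\|\le C\|\varphi\|_1\|\psi\|_1$, we deduce
\begin{gather}
\|\mathcal B(\zeta,Z)\|_{(j)}\le C\sum_{i=0}^j|\nabla^i\zeta|_*\|\nabla Z\|_{(j-i)}
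\qquad(j=0,1,2),\label{B1}\\
\|\mathcal B(\zeta,Z)\|_{(0)}\le C\|\zeta\|_1\|\nabla Z\|_{(1)},\qquad
\Big|\int\mathcal B(\zeta,Z)\Big|\le C\|\zeta\|\|\nabla Z\| .\label{B2}
\end{gather}

By \eqref{sizes}, $|w|_*\le CA^4$ and $|\nabla w|_*\le CA^3Y$. Since $H^2$ is an algebra which acts
on $H^1$, we obtain from \eqref{Z2}, \eqref{B1} and \eqref{F} that
\begin{gather*}
\|\mathcal N(Z)\|_{(1)}\le C\|Z\|_{(2)}g\le CA^4g,\qquad
\|\mathcal B(w,Z)\|_{(1)}\le C(A^4g+A^3Y),\\
\|G\|_{(1)}\le R[rh]_2\le C\ep A^{2N+4}Y\le CA^2Y .
\end{gather*}
Together with \eqref{Z2} and \eqref{slow}, this shows that
\begin{equation}\label{Zt}
\int_0^{t_*}\|Z_t\|_{(1)}^2\le CA^8 .
\end{equation}

\textbf{Step Three: Removal of the acoustic transport.}

Set $\xi=-\ep\nabla\Delta^{-1}q$ and $z=\ep\nabla\Delta^{-1}F_q$. The first equation of \eqref{sym}
gives
\begin{equation}\label{wxi}
w=\xi_t+z .
\end{equation}
By \eqref{sizes} and \eqref{F},
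\begin{equation}\label{xi}
|\nabla^i\xi|_*\le C\ep A^{2+2i}\ \ (i\le2),\quad\|\xi\|\le C\ep Y,\quad
\|z\|_1\le C\ep A^{N+4},\quad\|z\|\le C\ep A^{N+1}Y .
\end{equation}
Let $\beta=\mathcal B(\xi,Z)$. From \eqref{B1}, \eqref{Z2} and \eqref{xi} we get
\begin{equation}\label{beta}
\sup_t\|\beta\|_{(1)}+\Big(\int_0^{t_*}\|\beta\|_{(2)}^2\Big)^{1/2}\le C\ep A^6\le C\chi .
\end{equation}
By \eqref{slow} and \eqref{wxi}, the corrected error $e=Z-\bar Z+\beta$ solves
\begin{equation}\label{err}
e_t-\mathcal De=\mathcal N(Z)-\mathcal N(\bar Z)+\Theta,\qquad
\Theta=-\mathcal D\beta+G-\mathcal B(z,Z)+\mathcal B(\xi,Z_t).
\end{equation}
The operator $\mathcal D$ does not damp the mean of $e$, so the mean of $\Theta$ has to be
integrable in time. We claim that
\begin{equation}\label{Theta}
\Big(\int_0^{t_*}\|\Theta\|_{(0)}^2\Big)^{1/2}+\int_0^{t_*}\Big|\int\Theta\Big|\le C\chi .
\end{equation}
We have $\|r\|_\infty\le C\ep A^{N+1}$ and $\|h\|\le C(A^2Y+g)$. Hence \eqref{B1}, \eqref{B2} and
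\eqref{xi} give
\[
\|\Theta\|_{(0)}\le C\|\beta\|_{(2)}+C\ep\big(A^{N+1}(A^2Y+g)+A^{N+4}g+A^2\|Z_t\|_{(1)}\big).
\]
Next, $\int h=0$, and so $|\int rh|\le C\|\nabla r\|\|h\|\le C\ep Y\|h\|$. Therefore
\[
\Big|\int\Theta\Big|\le C\ep Y\big(A^2Y+g+A^{N+1}g+\|Z_t\|_{(1)}\big).
\]
These two bounds, together with \eqref{sizes}, \eqref{Zt} and \eqref{beta}, prove \eqref{Theta}.

\textbf{Step Four: Stability.}

Write $(v',n')=Z-\bar Z$. Up to constants and the projection $\PP$, the first component of
$\mathcal N(Z)-\mathcal N(\bar Z)$ is the sum of
\[
v'\cdot\nabla v,\qquad\bar u\cdot\nabla v',\qquad\Delta n'\cdot\nabla n,\qquad
\Delta\bar n\cdot\nabla n',
\]
and the second component is the sum of
\[
v'\cdot\nabla n,\qquad\bar u\cdot\nabla n',\qquad\big(\nabla n':\nabla(n+\bar n)\big)n,\qquad
|\nabla\bar n|^2n' .
\]
We estimate the first group in $L^2$ and the second in $H^1$ by \eqref{agmon}. Here
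$\|\bar u\|_2\le C\bar g$, because $\bar u$ has mean zero. The quadratic terms of $\mathcal N$ are
divergences, so only the last two products contribute to the mean. With $\tilde g=g+\bar g$ we
obtain
\begin{align*}
\|\mathcal N(Z)-\mathcal N(\bar Z)\|_{(0)}&\le C\tilde g\|Z-\bar Z\|_{(1)},\\
\Big|\int\big(\mathcal N(Z)-\mathcal N(\bar Z)\big)\Big|
&\le C\tilde g\|\nabla(Z-\bar Z)\|_{(1)}+C\tilde g^2\|Z-\bar Z\|_{(1)} .
\end{align*}
For any $H$, the inner product associated with $\|\cdot\|_{(1)}$ satisfies
\[
|\jb{H,e}_{(1)}|\le C\|H\|_{(0)}\|\nabla e\|_{(1)}+\Big|\int H\Big|\,\|e\|_{(1)} .
\]
We take this inner product of \eqref{err} with $e$, and use $Z-\bar Z=e-\beta$, \eqref{beta} and
Young's inequality. For some $c>0$ this yields
\[
\ddt\|e\|_{(1)}^2+c\|\nabla e\|_{(1)}^2
\le C\Big(\tilde g^2+\chi^{-1}\Big|\int\Theta\Big|\Big)\big(\|e\|_{(1)}^2+\chi^2\big)
+C\|\Theta\|_{(0)}^2+C\|\beta\|_{(2)}^2 .
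\]
The time integral of the first bracket is at most $C$, and $\|e(0)\|_{(1)}\le d_0+C\chi$.
Gronwall's inequality, \eqref{beta} and \eqref{Theta} now give \eqref{goal}.

\begin{proof}[Proof of Theorem \ref{th1}]
We have $d_0+\chi\le2\delta_0$. After a last reduction of $\delta_0$, \eqref{half} and \eqref{goal}
improve \eqref{cont} to $X\le B/2$ and $\mathcal E(t_*)\le\frac12$. These improved bounds hold at
$t=0$, and $X$ and $\mathcal E$ are continuous. Hence \eqref{cont}, \eqref{half} and \eqref{goal}
hold for all $t_*<\min(T,T^*)$. On this interval $\rho\ge\frac12$ and $\|V\|_3$ is bounded, so
$T^*\ge T$ by Lemma \ref{local}. The bound \eqref{unif} follows from \eqref{half}, \eqref{alg},
\eqref{basic} and Lemma \ref{moser}, and \eqref{rate} follows from \eqref{goal}.
\end{proof}

\section{Global solutions and proof of Theorem \ref{th2}}

Only the incompressible system appears in this section, so we omit the bars. After a Galilean
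transformation we may assume that $\int u=0$. Case (i) rests on a periodic version of the rigidity
estimate of Lei et al.\ \cite{LLZ}; for circle-valued maps on the torus, see also \cite{LMX}. We
include a short proof.

\begin{Lemma}\label{rigid}
Let $n\in H^3(\T,S^2)$ satisfy $n_3\ge c_0>0$, and let $\tau=\Delta n+|\nabla n|^2n$. Then
$\|\Delta n\|\le Cc_0^{-2}\|\tau\|$.
\end{Lemma}

\begin{proof}
Let $\psi=n_3-c_0/2\in[c_0/2,1]$. Expanding $\int|\nabla\varphi-\varphi\nabla\psi/\psi|^2\ge0$
gives $\int|\nabla\varphi|^2\ge-\int\varphi^2\Delta\psi/\psi$. We apply this to the components of
$\nabla n$. Since $-\Delta\psi=|\nabla n|^2n_3-\tau_3$ and $n_3/\psi\ge1+c_0/2$, we get
\[
\|\Delta n\|^2=\|\nabla^2n\|^2
\ge\Big(1+\frac{c_0}2\Big)\|\nabla n\|_{L^4}^4-\frac2{c_0}\|\tau\|\|\nabla n\|_{L^4}^2 .
\]
On the other hand $\tau\cdot n=0$, so that $\|\Delta n\|^2=\|\tau\|^2+\|\nabla n\|_{L^4}^4$. It
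follows that $\|\nabla n\|_{L^4}^2\le Cc_0^{-2}\|\tau\|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
On bounded sets of $H^1\times H^2$, \eqref{agmon} gives
\[
\|\mathcal N(Z_1)-\mathcal N(Z_2)\|_{(0)}
\le C\big(\|Z_1\|_{(2)}+\|Z_2\|_{(2)}\big)^{1/2}\|Z_1-Z_2\|_{(1)} .
\]
The contraction principle therefore yields a local solution of \eqref{inc} in the strong class,
which continues as long as its $H^1\times H^2$ norm is bounded. We have $|n|=1$, because $|n|^2-1$
solves a linear parabolic equation with zero data.

Put $\mathcal V=(u,\nabla n)$ and $y=\|\nabla\mathcal V\|^2$. The energy law is
\begin{equation}\label{inclaw}
\frac12\ddt\big(\|u\|^2+\nu\|\nabla n\|^2\big)+\mu\|\nabla u\|^2+\nu\theta\|\tau\|^2=0 .
\end{equation}
We test the equations with $-\Delta u$ and $\Delta^2n$. Since $|\nabla n|^2\le|\Delta n|$, we
obtain
\begin{equation}\label{y}
y'+c\|\nabla^2\mathcal V\|^2\le C\int|\mathcal V|^2|\nabla\mathcal V|^2 .
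\end{equation}
By the Poincar\'e inequality, \eqref{H} with $T=\infty$ follows once
$y(t)+\int_0^t\|\nabla^2\mathcal V\|^2$ is bounded independently of $t$.

In case (ii), the right side of \eqref{y} is at most
$C\|\mathcal V\|_{L^3}^2\|\nabla\mathcal V\|_{L^6}^2\le
C\|\mathcal V(0)\|y^{1/2}\|\nabla^2\mathcal V\|^2$. If $\ep_0$ is small, a continuity argument
gives $y'+\frac c2\|\nabla^2\mathcal V\|^2\le0$ for all times.

In case (i), after a rotation of $S^2$ we have $n_3\ge c_0>0$ at $t=0$. The function $n_3$ solves
$(\partial_t+u\cdot\nabla-\theta\Delta)n_3=\theta|\nabla n|^2n_3$, where the coefficient
$|\nabla n|^2$ is nonnegative and belongs to $L^1_{\rm loc}(L^\infty)$. By the maximum principle,
$n_3\ge c_0$ for all times. Lemma \ref{rigid} and \eqref{inclaw} then bound $\int_0^ty$
independently of $t$. By Ladyzhenskaya's inequality the right side of \eqref{y} is at most
$C\|\mathcal V\|\,y\,\|\nabla^2\mathcal V\|$. Thus
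$y'+\frac c2\|\nabla^2\mathcal V\|^2\le C\|\mathcal V(0)\|^2y^2$, and Gronwall's inequality gives
the required bound.

The statement on \eqref{comp} now follows from Theorem \ref{th1}.
\end{proof}

\section{The convergence rates and proof of Theorem \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th3}]
(a) We keep the notation of Section 4, but constants may now depend on $A$. In particular
\[
\|U\|_\infty+\|\nabla U\|_\infty+g\le C,\qquad\|\nabla U\|_\infty\le CY,\qquad\|rh\|\le C\ep Y .
\]
Let $W=(q,w)$ and $\tilde b=\gamma q+b$, so that $|\tilde b|\le C|q|$ and
$|\nabla\tilde b|\le C|\nabla q|$. We take the inner product of \eqref{sym} with $W$. The singular
terms cancel, and transport of $W$ by $v$ gives no contribution. With
$J=\QQ(v\cdot\nabla v+\nu f)$ we get
\[
\frac12\ddt\|W\|^2+\mu\|\nabla w\|^2
\le\jb{w\cdot\nabla(\tilde b-q),q}-\jb{w\cdot\nabla u,w}+\jb{rh,w}-\jb{J,w}.
\]
Since $\|w\|\le C\|\nabla w\|$, it follows that
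\begin{equation}\label{W}
\ddt\|W\|^2+\mu\|\nabla w\|^2\le CY^2\big(\|W\|^2+\ep^2\big)-2\jb{J,w}.
\end{equation}
With $\tilde v=v-\int v$ we have $J=\QQ\nabla\cdot\mathsf T$, where
\[
\mathsf T=\tilde v\otimes\tilde v+\nu\Big(\nabla n\odot\nabla n-\tfrac12|\nabla n|^2I_N\Big).
\]
Thus $\|J\|\le Cg^2$ and $\|\mathsf T_t\|\le Cg\|Z_t\|_{(0)}$. By \eqref{sizes} and \eqref{Zt},
both are bounded in $L^1(0,T)$. Moreover $F_q=-\nabla\cdot(qu)+(q-\tilde b)\nabla\cdot u$, so that
$\|\xi\|_1+\|z\|\le C\ep\|q\|$. Let $S(t)=\sup_{[0,t]}\|W\|^2$. By \eqref{wxi},
\[
\Big|\int_0^t\jb{J,w}\Big|
=\Big|\jb{J,\xi}\big|_0^t+\int_0^t\big(\jb{\mathsf T_t,\nabla\xi}+\jb{J,z}\big)\Big|
\le C\ep S(t)^{1/2}.
\]
We integrate \eqref{W} and absorb this term by Young's inequality. This gives
\[
S(t)+\int_0^t\|\nabla w\|^2\le C\big(S(0)+\ep^2\big)+C\int_0^tY^2S .
\]
As $|q|\sim\lambda|\rho-1|$, Gronwall's inequality proves \eqref{ac}.

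(b) By uniqueness, $n$ stays constant and $(\rho,u)$ depends only on $t$ and $k\cdot x$. The
one-dimensional Sobolev inequality gives $\|u-\int u\|_\infty\le C\|\nabla u\|$. Mass and momentum
are conserved, so that $\int\rho=1$ and $|\int\rho u|=a^2/(2\lambda)$. Hence
\[
\|\PP u\|\ge\Big|\int u\Big|
\ge\Big|\int\rho u\Big|-\Big\|u-\int u\Big\|_\infty
\ge\frac{a^2}{2\lambda}-C\|\nabla u\| .
\]
The energy law \eqref{E0} holds for every strong solution, and $E_0\ge0$. Therefore
$\|\nabla u\|\in L^2(0,\infty)$, and $\|\nabla u\|\to0$ along a sequence of times. This proves (b).
\end{proof}

\end{document}
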